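\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\bz}{\mathbf Z}
\newcommand{\br}{\mathbf R}
\newcommand{\blambda}{\boldsymbol\lambda}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\ve}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Inclusions of tensor products for symplectic and orthogonal Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a complex simple Lie algebra. Chari, Fourier and Sagaki ordered the tuples of dominant weights with a fixed sum, and conjectured that for pairs the corresponding tensor products are nested along this order. Type $A$ was recently settled by Speyer. We prove the conjecture in type $C_n$ for all $n$, and in type $D_4$. In type $B_n$ we prove it under a parity condition which holds for all representations of $SO_{2n+1}$, and in type $D_n$ under this condition and one more. It follows that, for classical $\g$, the inclusions hold for any number of factors when the sum is a multiple of an arbitrary fundamental weight.

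For every simple $\g$ we prove the inequality between characters, at all real points, which the conjecture predicts.
\end{abstract}

\maketitle

\section*{Introduction}

Our starting point is a way of reading the Clebsch--Gordan formula. The $\mathfrak{sl}_2$-module $V(\nu)$ occurs in $V(a)\otimes V(b)$ exactly when
$$\nu\le a+b,\qquad \nu\equiv a+b \pmod 2,\qquad |a-b|\le\nu .$$
Once $\nu$ and $a+b$ are fixed, the first two conditions are frozen, and the third confines $a-b$ to an interval centred at the origin. The multiplicity can therefore only increase when $a$ and $b$ move towards each other.

Chari, Fourier and Sagaki \cite{CFS} conjectured that this persists for every simple Lie algebra $\g$. Suppose that $\lambda_1+\lambda_2=\mu_1+\mu_2$, all four weights being dominant, and that $|(\mu_1-\mu_2)(h_\alpha)|\le|(\lambda_1-\lambda_2)(h_\alpha)|$ for every root $\alpha$. The conjecture is that there is an inclusion of $\g$-modules
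$$V(\lambda_1)\otimes V(\lambda_2)\hookrightarrow V(\mu_1)\otimes V(\mu_2).$$
They proved the inequality of dimensions in general, and the inclusion for $\mathfrak{sl}_3$ and for multiples of a minuscule weight. Since then Barth and Kus \cite{BK} have treated type $C_2$ and part of type $G_2$, and Speyer \cite{S} has treated type $A_n$ for all $n$.

In this paper we show that in types $B$, $C$ and $D$ the multiplicities have the same structure as for $\mathfrak{sl}_2$. We make a piecewise linear change of coordinates in the polytopes of Berenstein and Zelevinsky \cite{BZ} and freeze about half of the new coordinates. Every inequality then takes the form $|z_u\pm z_v|\le r$, and the coordinates of $\lambda_1-\lambda_2$ are among the $z_u$. A discrete Brunn--Minkowski inequality compares the numbers of solutions. This proves the conjecture for $\mathfrak{sp}_{2n}$, for $\mathfrak{so}_8$ and for the representations of the group $SO_{2n+1}$, and it gives further cases for all orthogonal Lie algebras. By a different argument, valid in all types, we extend the inequality of dimensions to an inequality between the two characters. We do not prove the whole conjecture; the cases which remain are listed in Section~\ref{open}.

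Section~\ref{s1} fixes notation. The main theorem is stated in Section~\ref{s2}, where it is also compared with earlier work. Section~\ref{s3} deals with characters and is independent of what follows. Section~\ref{s4} contains the lattice point inequality, and Section~\ref{s5} the change of coordinates. The inclusions are deduced in Section~\ref{s6}.

\section{Preliminaries}\label{s1}

We write $\br$, $\bz$ and $\bz_+$ for the real numbers, the integers and the non-negative integers.

\subsection{}
Let $\g$ be a complex simple Lie algebra of rank $n$, with root system $R$, positive roots $R^+$, Weyl group $W$ and longest element $w_0$. The simple roots and fundamental weights are $\alpha_i$ and $\omega_i$, the coroot of $\alpha$ is $h_\alpha$, and $h_i=h_{\alpha_i}$. Let $P^+$ be the set of dominant integral weights and $\rho=\sum_i\omega_i$. We equip the real span $E$ of $R$ with a $W$-invariant inner product $(\ ,\ )$.

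For $\lambda\in P^+$, let $V(\lambda)$ be the simple module of highest weight $\lambda$, and set
$$\chi_\lambda(x)=\sum_\gamma \dim V(\lambda)_\gamma\, e^{(\gamma,x)}\quad(x\in E),\qquad
c_{\lambda,\mu}^\nu=\dim\Hom_\g(V(\nu),V(\lambda)\otimes V(\mu)).$$
With $\mu^*=-w_0\mu$ we have $V(\mu)^*\cong V(\mu^*)$, and so
\begin{equation}\label{dual}
c_{\lambda,\mu}^\nu=c_{\mu^*,\nu}^{\lambda}.
\end{equation}

\subsection{}\label{coords}
In types $B_n$, $C_n$ and $D_n$ we number the simple roots as in \cite{BZ}. Let $\ve_0,\dots,\ve_{n-1}$ be an orthonormal basis of $E$ and put $\alpha_j=\ve_j-\ve_{j-1}$ for $1\le j<n$. The remaining simple root is
$$\alpha_0=\ve_0\ \ \text{in type } B_n,\qquad \alpha_0=2\ve_0\ \ \text{in type } C_n,\qquad \alpha_{-1}=\ve_1+\ve_0\ \ \text{in type } D_n .$$
The group $W$ acts by signed permutations. We have $\mu^*=\mu$, except in type $D_n$ with $n$ odd, where $*$ changes the sign of the coefficient of $\ve_0$. Set
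$$L=\bz\ve_0\oplus\dots\oplus\bz\ve_{n-1}.$$
This is the weight lattice of the group $SO_{2n+1}$, $Sp_{2n}$ or $SO_{2n}$. In type $C_n$ it contains all integral weights. In the other two types, an integral weight outside $L$ has all its coordinates in $\frac12+\bz$.

\subsection{}\label{hks}
We need a theorem of Halikias, Klartag and Slomka which generalizes the four functions theorem of Ahlswede and Daykin. The following is the coordinatewise case of \cite[Theorem~1.3]{HKS}.

\begin{thm*}
Let $J$ be a finite set. For $v\in J$, let $T_v:\bz\times\bz\to\bz$ be non-decreasing in each argument, with $T_v(p+1,q+1)=T_v(p,q)+1$. Put $T(X,Y)=(T_v(X_v,Y_v))_{v\in J}$. If $f_1,f_2,f_3,f_4:\bz^J\to[0,\infty)$ satisfy
$$f_1(X)f_2(Y)\le f_3(T(X,Y))\,f_4(X+Y-T(X,Y))\quad\text{for all } X,Y\in\bz^J,$$
then $(\sum f_1)(\sum f_2)\le(\sum f_3)(\sum f_4)$, all sums being over $\bz^J$.
\end{thm*}

\section{The preorder and the main result}\label{s2}

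\subsection{}
We recall the definitions of \cite{CFS}. Let $P^+(\lambda,k)$ consist of the $k$-tuples $\blambda=(\lambda_1,\dots,\lambda_k)$ of dominant weights with sum $\lambda$, and put $V(\blambda)=V(\lambda_1)\otimes\dots\otimes V(\lambda_k)$. One writes $\blambda\preceq\bmu$ if, for every $\alpha\in R^+$ and every $\ell$, the sum of the $\ell$ smallest of the numbers $\lambda_s(h_\alpha)$ is at most the corresponding sum for $\bmu$.

Call $\xi,\eta\in E$ \emph{aligned} if $(\alpha,\xi)(\alpha,\eta)\ge0$ for all $\alpha\in R$. This happens exactly when $w\xi$ and $w\eta$ are both dominant for some $w\in W$; one can take any $w$ making $\xi+\eta$ dominant. For $k=2$, it is shown in \cite[Section~5.1]{CFS} that
\begin{equation}\label{order}
\begin{aligned}
\blambda\preceq\bmu&\iff |(\mu_1-\mu_2)(h_\alpha)|\le|(\lambda_1-\lambda_2)(h_\alpha)|\ \text{ for all }\alpha\in R\\
&\iff \lambda_1-\mu_1\text{ and }\lambda_1-\mu_2\text{ are aligned.}
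\end{aligned}
\end{equation}
In the orthogonal types we shall use two further conditions on $\blambda,\bmu\in P^+(\lambda,2)$:
\begin{gather}
\lambda_1-\mu_1\in L\quad\text{or}\quad\lambda_1-\mu_2\in L,\label{parity}\\
|(\mu_1-\mu_2,\ve_j)|\le|(\lambda_1-\lambda_2,\ve_j)|\quad\text{for }0\le j<n.\label{short}
\end{gather}

\begin{thm}\label{main}
Let $\g$ be a complex simple Lie algebra, and let $\blambda\preceq\bmu$ in $P^+(\lambda,k)$.
\begin{enumerate}
\item[(i)] If $k=2$, then $\chi_{\lambda_1}(x)\chi_{\lambda_2}(x)\le\chi_{\mu_1}(x)\chi_{\mu_2}(x)$ for all $x\in E$.
\item[(ii)] If $k=2$, then there is an inclusion of $\g$-modules $V(\blambda)\hookrightarrow V(\bmu)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\g$ is of type $C_n$;
\item[(b)] $\g$ is of type $B_n$ and \eqref{parity} holds;
\item[(c)] $\g$ is of type $D_n$ and both \eqref{parity} and \eqref{short} hold;
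\item[(d)] $\g$ is of type $D_4$.
\end{enumerate}
\item[(iii)] If $\g$ is of classical type and $\lambda$ is a multiple of a fundamental weight, then there is an inclusion $V(\blambda)\hookrightarrow V(\bmu)$ for every $k$.
\end{enumerate}
\end{thm}

Condition \eqref{parity} is automatic if all four weights lie in $L$, and also if exactly one of $\lambda_1,\lambda_2$ does. Taking $\mu_1=\mu_2$, we get an analogue of the inequality conjectured by Okounkov \cite{O} and proved in \cite{LPP} for type $A$.

\begin{cor}
Let $\g$ be of type $B_n$, $C_n$ or $D_n$. If $\xi\in L$ and $\mu,\ \mu\pm\xi\in P^+$, then $V(\mu+\xi)\otimes V(\mu-\xi)$ embeds in $V(\mu)\otimes V(\mu)$.
\end{cor}

\subsection{}
We compare Theorem~\ref{main} with the literature. At $x=0$, part (i) is the inequality of dimensions in \cite[Theorem~1(i)]{CFS} for $k=2$. Part (iii) removes, for classical $\g$, the hypothesis in \cite[Theorem~1(ii)]{CFS} that the fundamental weight be minuscule.

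In type $A$ the conjecture is due to Lam, Postnikov and Pylyavskyy. After the partial results of \cite{LPP}, \cite{DP} and \cite{CFS}, it was proved by Speyer \cite{S}. Le and Nguyen \cite{LN} extended his method to skew Schur functions. Through the Newell--Littlewood formula, such inequalities bear on types $B$, $C$ and $D$ when the rank is large compared with the number of rows of the weights. No restriction of this kind is made in Theorem~\ref{main}.

Barth and Kus \cite{BK} used fusion products to prove the conjecture in type $C_2$, and in type $G_2$ under a restriction on the weights. Analogous inclusions for Kirillov--Reshetikhin modules, which are in general reducible over $\g$, are due to Fourier and Hernandez \cite{FH}. To our knowledge, $C_2$ was the only type other than $A_n$ in which the conjecture was known in full.

\subsection{}
The plan of the proof of part (ii) is taken from \cite{S}. Speyer replaces hives by arrays called skeps and fixes half of their entries. He shows that the number of ways of completing the array is symmetric in the two factors and log-concave in a strong discrete sense, and the two properties together give monotonicity. The coordinates of Section~\ref{s5} were found by looking for counterparts of skeps in the other classical types. Since sums $z_u+z_v$ now occur as well as differences, we replace the theory of $L$-convexity used in \cite{S} by Theorem~\ref{hks}.

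For part (i) we express a character through the probability that a Brownian motion stays in the dominant chamber, as in \cite{BBO}. It is classical that such probabilities are log-concave \cite{BL}. We prove a refinement adapted to the root system, using Hamilton's maximum principle for tensors \cite{H}.

\subsection{}\label{open}
The conjecture is not settled here in the exceptional types, nor in type $D_n$, $n\ge5$, when \eqref{parity} or \eqref{short} fails, nor in type $B_n$, $n\ge3$, when \eqref{parity} fails. In these cases we prove only part (i). For $B_n$ we show in Section~\ref{reduce} that what is missing reduces to a single kind of step: $\lambda_1-\lambda_2\in L$, and $\lambda_1-\mu_1$ is a weight of the spin representation.

\section{Proof of Theorem~\ref{main}\,{\rm(i)}}\label{s3}

\subsection{}\label{null}
Let $\mathcal C$ be the closed convex cone of symmetric operators $Q$ on $E$ such that $(Q\xi,\eta)\ge0$ whenever $\xi$ and $\eta$ are aligned. It contains the operator $\xi\mapsto(\alpha,\xi)\alpha$ for each root $\alpha$.

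\begin{lem}
If $Q\in\mathcal C$, and $\xi,\eta$ are aligned with $(Q\xi,\eta)=0$, then $(Q\xi,Q\eta)\le0$.
\end{lem}

\begin{proof}
A vector $\eta'$ is aligned with $\xi$ if and only if $(\alpha,\eta')\ge0$ for all roots $\alpha$ with $(\alpha,\xi)>0$. By Farkas' lemma, $Q\xi$ is a non-negative combination of these roots. Since $(Q\xi,\eta)=0$, only roots with $(\alpha,\xi)>0=(\alpha,\eta)$ occur in it. In the same way, $Q\eta$ is a non-negative combination of roots $\beta$ with $(\beta,\eta)>0=(\beta,\xi)$.

If $(\alpha,\beta)>0$ for two such roots, then $\alpha-\beta$ is a root which is positive on $\xi$ and negative on $\eta$. This is impossible, so $(\alpha,\beta)\le0$ and the lemma follows.
\end{proof}

\subsection{}\label{heat}
Let $(B_s)_{s\ge0}$ be a standard Brownian motion in $E$ starting at $0$, and fix $x\in E$.

\begin{prop}
Let $U:E\to[0,\infty)$ be smooth, with all derivatives of positive order bounded and with $\Hess U\in\mathcal C$ everywhere. Put
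$$u(t,y)=\mathbb E\,\exp\Bigl(-\int_0^tU(y+B_s+sx)\,ds\Bigr).$$
Then, for all $t\ge0$, $y\in E$ and aligned $\xi,\eta$,
\begin{equation}\label{four}
u(t,y)\,u(t,y+\xi+\eta)\le u(t,y+\xi)\,u(t,y+\eta).
\end{equation}
\end{prop}

\begin{proof}
Let $\Phi=-\log u$ and let $Q$ be its Hessian in $y$. It suffices to prove that $Q\in\mathcal C$, since \eqref{four} then follows by integrating $(Q\xi,\eta)$ over the parallelogram $y+[0,1]\xi+[0,1]\eta$.

We work on $[0,t_1]\times E$ for an arbitrary $t_1$. Differentiating under the expectation shows that every $y$-derivative of $u$ is bounded by a constant multiple of $u$. Hence $\nabla\Phi$ is bounded, and $\|Q\|\le C_1$ for some $C_1$. The Feynman--Kac formula gives $\partial_tu=\frac12\Delta u+(x,\nabla u)-Uu$. Rewriting this for $\Phi$ and differentiating twice, we get
$$\mathcal LQ=\Hess U-Q^2,\qquad Q|_{t=0}=0,\qquad\text{where }\ \mathcal L=\partial_t-\tfrac12\Delta-(x-\nabla\Phi,\nabla).$$

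As $\g$ is simple, $(\omega_i,\omega_j)>0$ for all $i,j$. So there is $c>0$ with $(\xi,\eta)\ge c$ for all aligned unit vectors $\xi,\eta$. For $\delta>0$ put $\psi=\delta e^{At}(1+|y|^2)$. Then $\mathcal L\psi\ge(A-C_2)\psi$, with $C_2$ independent of $\delta$ and $A$. Take $A=C_2+C_1/c+1$ and set $\widetilde Q=Q+\psi\cdot\mathrm{id}$.

We claim that $(\widetilde Q\xi,\eta)>0$ everywhere, for all aligned unit vectors $\xi,\eta$. This is true at $t=0$. It is also true wherever $\psi>C_1/c$, and hence outside a compact set. If the claim fails, there is therefore a first time $t_0>0$ at which $(\widetilde Q\xi,\eta)=0$ for some point $y_0$ and some aligned unit vectors $\xi,\eta$. At $(t_0,y_0)$ we have $\widetilde Q\in\mathcal C$ and $\psi\le C_1/c$. The function $(\widetilde Q\xi,\eta)$ attains its minimum over $[0,t_0]\times E$ at this point, so $\mathcal L(\widetilde Q\xi,\eta)\le0$ there. On the other hand, Lemma~\ref{null} gives
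$$(Q\xi,Q\eta)=(\widetilde Q\xi,\widetilde Q\eta)+\psi^2(\xi,\eta)\le\psi^2(\xi,\eta)$$
at the same point, and so
$$\mathcal L(\widetilde Q\xi,\eta)\ge(A-C_2-\psi)\,\psi\,(\xi,\eta)>0.$$
This contradiction proves the claim. Letting $\delta\to0$ gives $Q\in\mathcal C$.
\end{proof}

\subsection{}
\emph{Proof of Theorem~\ref{main}\,(i).}
By continuity and $W$-invariance, we may assume that $x$ is in the open dominant chamber. Choose a smooth convex function $\theta$ on $\br$ which vanishes on $[0,\infty)$, is positive on $(-\infty,0)$, and is affine on $(-\infty,-1]$. Proposition~\ref{heat} applies to $U(y)=N\sum_i\theta((\alpha_i,y))$ for each $N>0$. As $N\to\infty$ and then $t\to\infty$, the function $u(t,y)$ tends to the probability $p(y)$ that $y+B_s+sx$ is dominant for all $s\ge0$. Thus $p$ also satisfies \eqref{four}.

For $y$ in the open chamber one has the formula (see \cite{BBO})
$$p(y)=\sum_{w\in W}\sgn(w)\,e^{(wy-y,\,x)}.$$
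Indeed, the right hand side is annihilated by $\frac12\Delta+(x,\nabla)$, is bounded on the chamber and vanishes on its walls. Along the path it tends almost surely to $1$. By optional stopping it is the probability of never meeting a wall, and a path which meets a wall almost surely crosses it.

The Weyl character formula now reads $\chi_\mu(x)=e^{(\mu,x)}p(\mu+\rho)/p(\rho)$. By \eqref{order} we may apply \eqref{four} to $p$ with $y=\lambda_2+\rho$, $\xi=\lambda_1-\mu_1$ and $\eta=\lambda_1-\mu_2$. The result is
$$p(\lambda_2+\rho)\,p(\lambda_1+\rho)\le p(\mu_2+\rho)\,p(\mu_1+\rho),$$
which is the required inequality because $\lambda_1+\lambda_2=\mu_1+\mu_2$. \qed

\section{Lattice points in symmetric polyhedra}\label{s4}

\subsection{}\label{count}
Let $J$ be a finite set. We call $K\subset\br^J$ a \emph{signed polyhedron} if it is defined by finitely many inequalities, each of the form
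$$|z_u+z_v|\le r\qquad\text{or}\qquad|z_u-z_v|\le r\qquad(u,v\in J,\ r\in\br).$$
We allow $u=v$, so the inequalities $|z_u|\le r$ and $0\le r$ are included. Clearly $K=-K$.

Fix such a $K$, a subset $J_0\subset J$, a number $\epsilon\in\{0,\frac12\}$, and a coset $\Gamma$ of $2\bz^J$ contained in $(\epsilon+\bz)^J$. For $d\in\br^{J_0}$, set
$$Z(d)=\{z\in K\cap\Gamma:\ z_u=d_u\text{ for all }u\in J_0\}.$$

\begin{prop}
Suppose that $d-d'\in2\bz^{J_0}$, and that
\begin{equation}\label{contract}
|d'_u+d'_v|\le|d_u+d_v|,\qquad|d'_u-d'_v|\le|d_u-d_v|
\end{equation}
for all $u,v\in J_0$, not necessarily distinct. Then $\#Z(d)\le\#Z(d')$.
\end{prop}

The proof occupies the rest of this section. We may assume that $Z(d)$ is not empty, so that $d_u\in\epsilon+\bz$ for all $u\in J_0$. The word ``between'' is used in the weak sense.

\subsection{}\label{phi}
\begin{lem}
There is an odd function $\varphi:\epsilon+\bz\to\bz$ such that $\varphi(q+1)-\varphi(q)\in\{0,1\}$ for all $q$, and $2\varphi(d_u)=d_u-d'_u$ for all $u\in J_0$.
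\end{lem}

\begin{proof}
Put $k_u=(d_u-d_u')/2\in\bz$, and let $\Sigma$ consist of the points $\pm(d_u,k_u)$, $u\in J_0$, and $\pm(\epsilon,0)$. We claim that $k-k'$ is between $0$ and $q-q'$ for any $(q,k),(q',k')\in\Sigma$. For two points of the first kind, this is a restatement of \eqref{contract}. The case $u=v$ of \eqref{contract} shows that $k_u$ is between $0$ and $d_u$. Being an integer, it is then also between $0$ and $d_u\pm\epsilon$. This proves the claim.

Hence $\Sigma$ is the graph of an odd function, defined on a finite set, which vanishes at $\pm\epsilon$ and has all its slopes in $[0,1]$. Extend it to $\epsilon+\bz_+$ with increments $0$ or $1$, and then to $\epsilon+\bz$ as an odd function.
\end{proof}

\subsection{}
\emph{Proof of Proposition~\ref{count}.}
For $x\in\Gamma$ and $y\in-\Gamma$, the numbers $q_v=(x_v-y_v)/2$ lie in $\epsilon+\bz$. Define $x'\in\Gamma$ and $y'\in-\Gamma$ by
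$$x'_v=x_v-2\varphi(q_v),\qquad y'_v=y_v+2\varphi(q_v).$$
By Lemma~\ref{phi}, the number $\varphi(q_u)\pm\varphi(q_v)=\varphi(q_u)-\varphi(\mp q_v)$ is between $0$ and $q_u\pm q_v$. Therefore $x'_u\pm x'_v$ and $y'_u\pm y'_v$ are both between $x_u\pm x_v$ and $y_u\pm y_v$. It follows that $x',y'\in K$ whenever $x,y\in K$. If $x_u=d_u$ and $y_u=-d_u$, then $q_u=d_u$, so that $x'_u=d'_u$ and $y'_u=-d'_u$. Since $K=-K$, we have shown that
\begin{equation}\label{move}
x\in Z(d),\ y\in-Z(d)\ \implies\ x'\in Z(d'),\ y'\in-Z(d').
\end{equation}

Choose $\gamma\in\Gamma$, and identify $\Gamma$ and $-\Gamma$ with $\bz^J$ by writing $x=\gamma+2X$ and $y=-\gamma+2Y$. Then $x'$ and $y'$ correspond to $T(X,Y)$ and $X+Y-T(X,Y)$, where
$$T_v(X_v,Y_v)=X_v-\varphi(\gamma_v+X_v-Y_v).$$
These maps satisfy the hypotheses of Theorem~\ref{hks}. By \eqref{move}, that theorem applies to the indicator functions of $Z(d)$, $-Z(d)$, $Z(d')$ and $-Z(d')$. It gives $(\#Z(d))^2\le(\#Z(d'))^2$. \qed

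\section{The Berenstein--Zelevinsky polytopes in symmetric coordinates}\label{s5}

In this section $\g$ is of type $B_n$, $C_n$ or $D_n$, and a subscript on a weight denotes a coordinate in the basis of Section~\ref{coords}. We put $o=0$ in types $B_n$ and $C_n$, and $o=1$ in type $D_n$.

\subsection{}\label{bzthm}
Consider arrays $t=(t_i^j:\ o\le|i|\le j<n)$, with the convention that $t^j_{j+1}=0$. Let $\alpha(i)=\alpha_{|i|}$, except that $\alpha(-1)=\alpha_{-1}$ in type $D_n$. Put $\sigma_i^j=t_i^j+t_{-i}^j$ for $1\le i\le j$. Put also $\sigma_0^j=t_0^j$ in type $B_n$ and $\sigma_0^j=2t_0^j$ in type $C_n$.

The following is \cite[Theorems~2.4 and~2.5]{BZ}, with the last condition written in the form given in \cite[Theorem~2.3]{BZ}.\footnote{We follow the numbering of the arXiv version. There the second group of inequalities in Theorem~2.4(3) is printed with the range $0\le j<r$; for $j=0$ only the separately listed inequality is meant.}

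\begin{thm*}
For $a,\beta,\nu\in P^+$, the multiplicity $c_{\beta,\nu}^a$ is the number of integer arrays $t$ satisfying the following conditions.
\begin{enumerate}
\item[(B1)] For each $j$,
\begin{align*}
&2t^j_{-j}\ge\dots\ge2t^j_{-1}\ge\sigma_0^j\ge2t_1^j\ge\dots\ge2t_j^j\ge0&&\text{in types }B_n,\ C_n,\\
&t^j_{-j}\ge\dots\ge t^j_{-2}\ge t^j_{\pm1}\ge t_2^j\ge\dots\ge t_j^j\ge0&&\text{in type }D_n.
\end{align*}
\item[(B2)] $\nu-\sum_{i,j}t_i^j\alpha(i)=a-\beta$.
\item[(B3)] We have $t_0^0\le\beta(h_0)$ in types $B_n$, $C_n$, and $t^1_{\pm1}\le\beta(h_{\pm1})$ in type $D_n$. For $o<j<n$, each of the following numbers is at most $\beta(h_j)$:
\begin{align*}
&t_i^j-t_i^{j-1},\qquad\sigma_{i-1}^j-t_i^{j-1}-t_{-i}^j,\qquad t_i^{j-1}+t_{-i}^j-\sigma_{i-1}^{j-1}&&(o<i\le j),\\
&t_{-i}^j-t_{-i}^{j-1}&&(o<i<j),\\
&t^j_{\pm1}-t^{j-1}_{\mp1}&&(\text{type }D_n\text{ only}).
\end{align*}
\item[(B4)] For all $i,j$ we have $t_i^j\le\bigl(\nu-\sum t_l^k\alpha(l)\bigr)(h_{\alpha(i)})$, where the sum is over the $(k,l)$ with $k>j$, or with $k=j$ and $l>i$.
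\end{enumerate}
\end{thm*}

Fix $s,\nu\in P^+$ for the rest of the section. For $d\in E$, put $a=(s+d)/2$, $b=(s-d)/2$ and $\beta=b^*$. By \eqref{dual}, the theorem computes $c_{a,b}^\nu$ whenever $a,b\in P^+$.

\subsection{}\label{change}
We now change coordinates on the space of real pairs $(d,t)$ satisfying (B2). For $o-1\le j<n$ let
$$\Lambda^j=\nu-\sum_{k>j}\sum_it_i^k\alpha(i).$$
Thus $\Lambda^{n-1}=\nu$ and $\Lambda^{o-1}=a-b^*$. For $j\ge o$, the rows $t^k$ with $k<j$ do not affect the $j$-th coordinate, so $\Lambda_j^{j-1}=d_j$. Comparing $\Lambda^j$ with $\Lambda^{j-1}$ gives
\begin{equation}\label{sigma}
\sigma_j^j=\Lambda_j^j-d_j,\qquad\sigma_i^j-\sigma_{i+1}^j=\Lambda_i^j-\Lambda_i^{j-1}\quad(o\le i<j).
\end{equation}
Hence, for $o\le i\le j$,
$$\sigma_i^j=S_i^j-d_j,\qquad\text{where }\ S_i^j=\Lambda_j^j+\sum_{l=i}^{j-1}(\Lambda_l^j-\Lambda_l^{j-1}).$$
Set
$$M_i^j=\max\{\Lambda_i^j,\Lambda_i^{j-1}\},\quad m_i^j=\min\{\Lambda_i^j,\Lambda_i^{j-1}\}\quad(o\le i<j),\qquad m_j^j=\Lambda_j^j,$$
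and define
$$z_i^j=t_i^j-t_{-i}^j+M_{i-1}^j\quad(o<i\le j),\qquad z_{j+1}^j=d_j\quad(o\le j<n).$$
We declare the $\Lambda_i^j$ with $o\le i\le j<n$ to be \emph{frozen}, and all the $z_i^j$ to be \emph{free}. Note that $S_i^j$, $M_i^j$ and $m_i^j$ depend only on the frozen variables.

In type $D_n$ we need some more variables. Put $p_j=\Lambda_0^j$ for $0\le j<n$, and $p_{-1}=a_0+b_0^*$. Then $t_1^j-t_{-1}^j=p_{j-1}-p_j$ for $j\ge1$. We declare $p_j$ to be free if $j\equiv n\pmod2$, and frozen otherwise. In particular $p_{n-1}=\nu_0$ is frozen. We have $(p_{-1},p_0)=(s_0,d_0)$ if $n$ is even, and $(p_{-1},p_0)=(d_0,s_0)$ if $n$ is odd. In both cases the free one of these two variables is $d_0$ and the frozen one is $s_0$.

Write $F$ for the tuple of frozen variables and $z\in\br^J$ for the tuple of free ones. In all three types $d_0,\dots,d_{n-1}$ are among the free variables; let $J_0\subset J$ index them. The array is recovered from $(F,z)$ by
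\begin{equation}\label{inverse}
\begin{aligned}
2t^j_{\pm i}&=S_i^j-d_j\pm(z_i^j-M_{i-1}^j)&&(o<i\le j),\\
\sigma_0^j&=S_0^j-d_j&&(\text{types }B_n,\ C_n),\\
2t^j_{\pm1}&=S_1^j-d_j\pm(p_{j-1}-p_j)&&(\text{type }D_n).
\end{aligned}
\end{equation}
Conversely, take any $z$, and any $F$ having the entries prescribed above by $\nu$ and $s$, and define $t$ by \eqref{inverse}. Then \eqref{sigma} holds, as does $t_1^j-t_{-1}^j=p_{j-1}-p_j$ in type $D_n$. Downward induction on $j$ shows that $(d,t)$ satisfies (B2) and gives back $(F,z)$. So $(d,t)\mapsto(F,z)$ is a bijection.

\subsection{}\label{symm}
\begin{prop}
For each $F$, the set $K_F$ of those $z\in\br^J$ for which {\rm(B1)}, {\rm(B3)} and {\rm(B4)} hold is a signed polyhedron. It is defined by the inequalities
\begin{align}
|z_{i+1}^j-z_i^j|&\le m_i^j-M_{i-1}^j,\label{row}\\
|z_i^j-z_i^{j-1}|&\le s_j-s_{j-1}-S_i^j+S_{i-1}^{j-1}-M_{i-1}^j+m_{i-1}^{j-1}\label{col}
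\end{align}
for $o<i\le j<n$, together with the following. In types $B_n$ and $C_n$,
\begin{equation}\label{endBC}
|z_1^j|\le m_0^j\quad(0\le j<n),\qquad 0\le s_0-\Lambda_0^0 .
\end{equation}
In type $D_n$, writing $q_j$ for the free and $f_j$ for the frozen one of $p_{j-1},p_j$,
\begin{gather}
|z_2^j+q_j|\le m_1^j+f_j,\qquad|z_2^j-q_j|\le m_1^j-f_j\qquad(1\le j<n),\label{endD}\\
|p_1-p_{-1}|\le s_1-S_1^1,\qquad|p_j-p_{j-2}|\le s_j-s_{j-1}-S_1^j+S_1^{j-1}\quad(2\le j<n).\label{colD}
\end{gather}
\end{prop}

\begin{proof}
The listed inequalities define a signed polyhedron, because $p_j$ and $p_{j-2}$ are either both free or both frozen. It remains to show that they are equivalent to (B1), (B3) and (B4).

\smallskip
\emph{Step 1: conditions {\rm(B1)} and {\rm(B4)}.} Fix $j$, omit the superscript $j$, and write $\Lambda'=\Lambda^{j-1}$. From \eqref{sigma}, \eqref{inverse} and $M_i+m_i=\Lambda_i+\Lambda_i'$, we get
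\begin{equation}\label{next}
\begin{aligned}
2t_{i+1}&=\sigma_i-2\Lambda_i+m_i+z_{i+1}&&(o\le i\le j),\\
2t_{-i-1}&=\sigma_i+2\Lambda'_i-m_i-z_{i+1}&&(o\le i<j).
\end{aligned}
\end{equation}
For $i=j$, both sides of the first equation are zero.

Let $o<i\le j$ and put $y=z_{i+1}-z_i$. By \eqref{inverse} and \eqref{next},
$$2(t_i-t_{i+1})=2\Lambda_i-m_i-M_{i-1}-y,\qquad2(t_{-i-1}-t_{-i})=2\Lambda_i'-m_i-M_{i-1}-y,$$
where the second equation is present only for $i<j$. So the inequalities $t_i\ge t_{i+1}$ and $t_{-i-1}\ge t_{-i}$ of (B1) together say that $y\le m_i-M_{i-1}$.

In (B4), the weight which occurs for the entry $t_i$ has coordinates $\Lambda_i+t_{i+1}$ and $\Lambda_{i-1}$ in positions $i$ and $i-1$. For the entry $t_{-i}$, these coordinates are $\Lambda_i+t_{i+1}-t_i$ and $\Lambda'_{i-1}-t_{-i}$. The two conditions are therefore
$$t_i-t_{i+1}\le\Lambda_i-\Lambda_{i-1},\qquad t_i-t_{i+1}\le\Lambda_i-\Lambda'_{i-1}.$$
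Together they say that $t_i-t_{i+1}\le\Lambda_i-M_{i-1}$, that is, $-y\le m_i-M_{i-1}$. We have obtained \eqref{row}.

The conditions at the middle of the row remain. In types $B_n$ and $C_n$, (B1) requires $\sigma_0\ge2t_1$ and, if $j>0$, $2t_{-1}\ge\sigma_0$. By \eqref{next}, these amount to $z_1\le m_0$. Condition (B4) for $t_0$ is $\sigma_0\le2(\Lambda_0+t_1)$, that is, $-z_1\le m_0$. This gives the first part of \eqref{endBC}.

In type $D_n$, (B1) requires $t_{\pm1}\ge t_2$ and, if $j>1$, $t_{-2}\ge t_{\pm1}$. Condition (B4) requires $t_{\pm1}\le\Lambda_1+t_2\mp p_j$. By \eqref{inverse} and \eqref{next}, these two requirements amount respectively to
$$z_2+|p_{j-1}-p_j|\le m_1,\qquad-z_2+|p_{j-1}+p_j|\le m_1 .$$
Regrouping the four linear inequalities gives \eqref{endD}.

\smallskip
\emph{Step 2: condition {\rm(B3)}.} Let $o<j<n$. Since $\beta(h_j)=b_j-b_{j-1}$, the inequality $X\le\beta(h_j)$ is equivalent to
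\begin{equation}\label{X}
2X+d_j-d_{j-1}\le s_j-s_{j-1}.
\end{equation}
Fix $o<i\le j$, and abbreviate
\begin{gather*}
\ell=\Lambda_{i-1}^{j-1},\qquad M=M_{i-1}^j,\qquad m=m_{i-1}^{j-1},\qquad G=S_i^j-S_{i-1}^{j-1},\\
H=(2t_i^j+d_j)-(2t_i^{j-1}+d_{j-1}).
\end{gather*}
Using \eqref{inverse} in row $j$ and \eqref{next} in row $j-1$, we find
\begin{equation}\label{H}
H=z_i^j-z_i^{j-1}+G-M-m+2\ell .
\end{equation}
By \eqref{sigma}, the left side of \eqref{X} for the four numbers indexed by $i$ in (B3) is, in the order listed,
$$H,\qquad H+2(\Lambda_{i-1}^j-\ell),\qquad2G-H,\qquad2G-H+2(\ell-\Lambda_{i-1}^{j-2}).$$
The last of these is absent if $i=j$, in which case $m=\ell$. So the larger of the first two is $H+2(M-\ell)$, and the largest of the rest is $2G-H+2(\ell-m)$. By \eqref{H}, these two numbers equal
$$\pm(z_i^j-z_i^{j-1})+G+M-m,$$
and we obtain \eqref{col}.

In types $B_n$ and $C_n$ the only condition left is $t_0^0\le\beta(h_0)$. It reads $\sigma_0^0\le2b_0=s_0-d_0$, which is the second part of \eqref{endBC}.

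In type $D_n$, for $X=t^j_{\pm1}-t^{j-1}_{\mp1}$ the left side of \eqref{X} is $S_1^j-S_1^{j-1}\pm(p_{j-2}-p_j)$. Finally, $t^1_{\pm1}\le\beta(h_{\pm1})=b_1\mp b_0^*$ becomes $S_1^1\pm(p_0+2b_0^*-p_1)\le s_1$, and $p_0+2b_0^*=p_{-1}$. This gives \eqref{colD} and completes the proof.
\end{proof}

\subsection{}\label{sum}
Let $\epsilon\in\{0,\frac12\}$ be such that the coordinates of $\nu$ lie in $\epsilon+\bz$. By \eqref{inverse}, adding an element of $2\bz^J$ to $z$ changes every $t_i^j$ by an integer. Let $\mathcal A$ be the set of pairs $(F,\Gamma)$, where $\Gamma\subset(\epsilon+\bz)^J$ is a coset of $2\bz^J$, such that \eqref{inverse} gives an integer array for one, and hence for every, $z\in\Gamma$. The set $\mathcal A$ and the polyhedra $K_F$ depend on $s$ and $\nu$, but not on $d$.

\begin{cor}
If $a,b\in P^+$ and $a+b=s$, then
$$c_{a,b}^\nu=\sum_{(F,\Gamma)\in\mathcal A}\#\{z\in K_F\cap\Gamma:\ z|_{J_0}=a-b\}.$$
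\end{cor}

\begin{proof}
In view of Theorem~\ref{bzthm}, Section~\ref{change} and Proposition~\ref{symm}, we only have to check that $z\in(\epsilon+\bz)^J$ when $t$ is an integer array satisfying (B2). All coordinates of the weights $\Lambda^j$ then lie in $\epsilon+\bz$. Hence so do the $z_i^j$, and the $p_j$ with $j\ge0$. The only other possible free variable is $p_{-1}=d_0$, and $d_0-d_1\in\bz$ because $d$ is an integral weight.
\end{proof}

\section{Proof of Theorem~\ref{main}\,{\rm(ii)} and {\rm(iii)}}\label{s6}

\subsection{}
We begin with cases (a), (b) and (c) of part (ii). Condition \eqref{parity} holds in all three, trivially so in type $C_n$. Interchanging $\mu_1$ and $\mu_2$ if necessary, we may assume that $\lambda_1-\mu_1\in L$. Put $d=\lambda_1-\lambda_2$ and $d'=\mu_1-\mu_2$, so that $d-d'=2(\lambda_1-\mu_1)\in2L$.

For $u\ne v$, the inequalities \eqref{contract} follow from \eqref{order}, applied to the roots $\ve_u\pm\ve_v$. For $u=v$ they follow from \eqref{order} in types $B_n$ and $C_n$, where a multiple of $\ve_u$ is a root, and from \eqref{short} in type $D_n$. Now let $\nu\in P^+$, take $s=\lambda$ in Corollary~\ref{sum}, and apply Proposition~\ref{count} to each term of the sum. We get
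$$c_{\lambda_1,\lambda_2}^\nu\le c_{\mu_1,\mu_2}^\nu .$$
As this holds for all $\nu$, complete reducibility gives $V(\blambda)\hookrightarrow V(\bmu)$.

\subsection{}\label{reduce}
For case (d) we use a reduction which is valid in any type. Given $\blambda\preceq\bmu$ in $P^+(\lambda,2)$, put $\xi=\lambda_1-\mu_1$ and $\eta=\lambda_1-\mu_2$, and choose $w\in W$ with $w\xi,w\eta\in P^+$. The support of a dominant weight is the set of $i$ for which it does not vanish on $h_i$. Call the relation $\blambda\preceq\bmu$ \emph{elementary} if $w\xi$ is a fundamental weight, or if $w\xi$ and $w\eta$ have disjoint supports.

\begin{lem}
Every relation $\blambda\preceq\bmu$ in $P^+(\lambda,2)$ can be refined to a chain of elementary ones.
\end{lem}

\begin{proof}
We use induction on the sum of the coefficients of $w\xi$ in the basis of fundamental weights. If the supports are disjoint there is nothing to prove. Otherwise let $i$ lie in both, and put $\tau=w^{-1}\omega_i$ and $\bpi=(\pi_1,\pi_2)=(\lambda_1-\tau,\lambda_2+\tau)$. Since $\tau$ is aligned with $\xi+\eta-\tau=\lambda_1-\lambda_2-\tau$, the values of $\pi_1$ and $\pi_2$ on any coroot are between those of $\lambda_1$ and $\lambda_2$. Thus $\bpi\in P^+(\lambda,2)$, and $\blambda\preceq\bpi$ is an elementary relation. The weights $w(\pi_1-\mu_1)=w\xi-\omega_i$ and $w(\pi_1-\mu_2)=w\eta-\omega_i$ are dominant. So $\bpi\preceq\bmu$ by \eqref{order}, and the induction hypothesis applies to this relation.
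\end{proof}

In type $B_n$, an elementary relation satisfies \eqref{parity} unless $w\xi$ is the spin fundamental weight and $\xi+\eta\in L$. This justifies the last statement of Section~\ref{open}.

\subsection{}
Let $\g$ be of type $D_4$. By Lemma~\ref{reduce}, we may assume that $\blambda\preceq\bmu$ is elementary. The Dynkin diagram has three end nodes, so the support of one of $w\xi$, $w\eta$ contains at most one of them. Interchanging $\mu_1$ and $\mu_2$ if necessary, we may assume that this is true of $w\xi$. Diagram automorphisms preserve both the preorder and the tensor product multiplicities, and they permute the end nodes transitively. Hence we may assume further that
$$w\xi\in\bz_+\,\ve_3+\bz_+(\ve_3+\ve_2).$$
Then $\xi\in L$, so \eqref{parity} holds. Moreover $(w\xi,\ve_j)(w\eta,\ve_j)\ge0$ for all $j$: the first factor vanishes for $j=0,1$, and both factors are non-negative for $j=2,3$. As $w$ is a signed permutation, it follows that $(\xi,\ve_j)(\eta,\ve_j)\ge0$ for all $j$. This is \eqref{short}, since $\lambda_1-\lambda_2=\eta+\xi$ and $\mu_1-\mu_2=\eta-\xi$. Case (d) now follows from case (c).

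\subsection{}
Finally we prove part (iii). Let $\lambda$ be a multiple of the fundamental weight $\omega$. If $\omega$ is minuscule, the result is \cite[Theorem~1(ii)]{CFS}. This covers type $A_n$, and the spin weights in types $B_n$ and $D_n$. In all other cases $\g$ is of type $B_n$, $C_n$ or $D_n$, and $\omega\in L$.

By \cite[Lemma~3.2 and Proposition~3.5]{CFS}, one can pass from $\blambda$ to $\bmu$ by permuting the entries and by steps which replace two entries $(q\omega,r\omega)$, with $q\ge r+2$, by $((q-1)\omega,(r+1)\omega)$. These two pairs satisfy \eqref{parity}. They also satisfy \eqref{order} and \eqref{short}, because the differences of their entries are $(q-r)\omega$ and $(q-r-2)\omega$. Part (ii) therefore gives
$$V(q\omega)\otimes V(r\omega)\hookrightarrow V((q-1)\omega)\otimes V((r+1)\omega).$$
Tensoring with the other $k-2$ factors and composing these inclusions completes the proof of Theorem~\ref{main}. \qed

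\begin{thebibliography}{HKS}

\bibitem[BK]{BK} L.~Barth and D.~Kus, \emph{Graded decompositions of fusion products in rank two}, arXiv:2004.01889.

\bibitem[BZ]{BZ} A.~Berenstein and A.~Zelevinsky, \emph{Tensor product multiplicities, canonical bases and totally positive varieties}, Invent. Math. \textbf{143} (2001), 77--128; arXiv:math/9912012.

\bibitem[BBO]{BBO} P.~Biane, P.~Bougerol and N.~O'Connell, \emph{Littelmann paths and Brownian paths}, Duke Math. J. \textbf{130} (2005), 127--167.

\bibitem[BL]{BL} H.~J.~Brascamp and E.~H.~Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. \textbf{22} (1976), 366--389.

\bibitem[CFS]{CFS} V.~Chari, G.~Fourier and D.~Sagaki, \emph{Posets, tensor products and Schur positivity}, Algebra Number Theory \textbf{8} (2014), 933--961; numbering as in arXiv:1210.6184.

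\bibitem[DP]{DP} G.~Dobrovolska and P.~Pylyavskyy, \emph{On products of $\mathfrak{sl}_n$ characters and support containment}, J. Algebra \textbf{316} (2007), 706--714.

\bibitem[FH]{FH} G.~Fourier and D.~Hernandez, \emph{Schur positivity and Kirillov--Reshetikhin modules}, SIGMA \textbf{10} (2014), 058.

\bibitem[HKS]{HKS} D.~Halikias, B.~Klartag and B.~A.~Slomka, \emph{Discrete variants of Brunn--Minkowski type inequalities}, arXiv:1911.04392.

\bibitem[H]{H} R.~S.~Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. \textbf{24} (1986), 153--179.

\bibitem[LPP]{LPP} T.~Lam, A.~Postnikov and P.~Pylyavskyy, \emph{Schur positivity and Schur log-concavity}, Amer. J. Math. \textbf{129} (2007), 1611--1622.

\bibitem[LN]{LN} T.~Le and S.~Nguyen, \emph{Skew hives, skew skeps, skew Schur log-concavity}, arXiv:2608.13544.

\bibitem[O]{O} A.~Okounkov, \emph{Log-concavity of multiplicities with application to characters of $U(\infty)$}, Adv. Math. \textbf{127} (1997), 258--282.

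\bibitem[S]{S} D.~E.~Speyer, \emph{L-log-concavity and a proof of the conjecture of Lam, Postnikov and Pylyavskyy}, arXiv:2601.05007.

\end{thebibliography}

\end{document}
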